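# A short proof of the upper bounds on the dichromatic number of chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a digraph whose underlying graph is chordal with clique number $\omega$. Bessy, Havet and Picasarri-Arrieta proved that $\vec\chi(D)\le \omega/2+O(\sqrt{d\omega})$ if the digons of $D$ form a graph of maximum average degree at most $d$. By a separate argument, they proved that $\vec\chi(D)\le\lceil(\omega+3)/2\rceil$ if this graph has no $C_4$. We prove both theorems with one greedy colouring, in about a page. The proof also improves the error term $O(\sqrt{d\omega})$ to $(3d+1)/2$, which solves one of their open problems.

## 1. Introduction

All graphs and digraphs are finite and have no loops. A *dicolouring* of a digraph $D$ is a vertex colouring with no monochromatic directed cycle. The *dichromatic number* $\vec\chi(D)$, introduced by Neumann-Lara [8], is the least number of colours in a dicolouring. A *digon* is a pair of opposite arcs. We write $[k]=\{1,\dots,k\}$.

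Throughout, $D$ is a digraph whose underlying graph $G$ is chordal, and $\omega$ is the clique number of $G$. The *digon graph* $B$ is the spanning subgraph of $G$ whose edges correspond to the digons of $D$. Its maximum degree is $\Delta(B)$, and $\operatorname{Mad}(B)$ is the largest average degree of a subgraph of $B$. "Contains" always means "contains as a subgraph", not necessarily induced.

We use one standard fact about chordal graphs [6]: their vertices can be ordered so that the earlier neighbours of each vertex form a clique. We call this a *chordal order*. Colouring greedily in such an order gives $\vec\chi(D)\le\chi(G)\le\omega$.

### Known results

Bessy, Havet and Picasarri-Arrieta observed that $\vec\chi(D)\le\lceil(\omega+\Delta(B))/2\rceil$ and gave examples attaining this bound [2, Proposition 4 and Theorem 5]. Their two main upper bounds allow $B$ to have unbounded degree.

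**Theorem A** ([2, Theorem 6]). *If $\operatorname{Mad}(B)\le d$, where $d\ge1$, then $\vec\chi(D)\le \frac12\omega+O(\sqrt{d\omega})$.*

**Theorem B** ([2, Theorem 7]). *If $B$ contains no $C_4$, then $\vec\chi(D)\le\lceil(\omega+3)/2\rceil$.*

To my knowledge these are the best bounds previously known, and the proofs in [2] are the only ones. Both proofs start by normalising a tree-decomposition.

For Theorem A, a depth-first search guided by a longest path of the tree produces an ordering with slowly growing neighbourhoods [2, Lemma 14]. One then counts digons in a minimal counterexample and optimises a parameter. Later work on backbone colouring [1] uses the same lemma and method. Theorem B is proved by a separate induction on the tree-decomposition, with two types of bags and a case analysis for each.

Problems 16 and 17 of [2] ask whether $\vec\chi(D)-\omega/2$ is bounded above by a function of $\operatorname{Mad}(B)$, and by a function of $\ell$ when $B$ contains no $C_\ell$.

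### What is new

We give a short proof of one statement that implies both theorems.

**Theorem 1.** *Let $p,q\ge0$ be integers. If $B$ contains no $K_{p+1,q+1}$, then*
$$\vec\chi(D)\le\left\lceil\frac{\omega+q}{2}\right\rceil+p .$$

The proof colours the vertices once, in any chordal order. It consists of an elementary lemma on Hall's condition and one double count. It needs no tree-decomposition, no specially constructed ordering, no types of bags and no result of [2].

**Theorem 1 implies Theorem B.** Take $p=q=1$.

**Theorem 1 implies Theorem A.** The graph $K_{r,r}$ has average degree $r$. So if $\operatorname{Mad}(B)\le d$, for any real $d\ge0$, we may take $p=q=\lfloor d\rfloor$ and obtain
$$\vec\chi(D)\le\frac{\omega+3d+1}{2}. \tag{1}$$
Since also $\vec\chi(D)\le\omega$, and $\min(3d,\omega)\le\sqrt{3d\omega}$, it follows that
$$\vec\chi(D)\le\frac{\omega+\sqrt{3d\omega}+1}{2}.$$
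This gives Theorem A. By the AM–GM inequality, it also gives the explicit form [2, Theorem 15], namely $\vec\chi(D)\le\frac{1+\varepsilon}{2}\omega+\frac d\varepsilon+1$ for every $\varepsilon>0$.

Inequality (1) solves Problem 16 of [2]. The choice $p=0$, $q=\Delta(B)$ recovers the maximum degree bound.

Section 2 is the complete proof of Theorem 1. The later sections are supplements. Section 3 discusses sharpness and settles Problem 17 of [2]. Section 4 uses the same lemma to answer a question of Broersma, Fomin, Golovach and Woeginger [3].

**Sources of the ideas.** Using each colour at most twice on a clique comes from the proof of Theorem B in [2]. Tight sets are a standard tool in proofs of Hall's theorem [7]. Preserving a Hall-type condition for small sets during a greedy process is the method of Friedman and Pippenger [5] and of Feldman, Friedman and Pippenger [4], and Lemma 2 is a variant of their extension step. The new ingredient is to impose this condition at every coloured clique, on all uncoloured vertices.

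## 2. Proof of Theorem 1

Given lists $L(u)$ and a set $A$ of indices, write $L(A)=\bigcup_{u\in A}L(u)$.

**Lemma 2.** *Let $p\ge0$ be an integer, and let $(L(u))_{u\in U}$ be a finite family of finite sets. Suppose that, for all $A,A'\subseteq U$,*

(i) *$|L(A)|\ge|A|$ if $|A|\le p$;*

(ii) *$|L(A)|+|L(A')|>2p$ if $A$ and $A'$ are nonempty and $|A\cup A'|>p$.*

*Then for every $v\in U$ there is $x\in L(v)$ such that the lists $L(u)\setminus\{x\}$, for $u\in U\setminus\{v\}$, still satisfy* (i).

*Proof.* Call $A\subseteq U\setminus\{v\}$ *tight* if $|L(A)|=|A|\le p$. The empty set is tight. If $A$ and $A'$ are nonempty and tight, then $|A\cup A'|\le p$ by (ii). Applying (i) to $A\cup A'$ and to $A\cap A'$ gives
$$|A\cup A'|\le|L(A\cup A')|\le|L(A)|+|L(A')|-|L(A\cap A')|\le|A|+|A'|-|A\cap A'|.$$
The two ends are equal, so $A\cup A'$ is tight. Hence the union $T$ of all tight sets is tight.

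We have $|L(T\cup\{v\})|>|T|=|L(T)|$. This follows from (i) if $|T|<p$, and from (ii) with $A=A'=T\cup\{v\}$ if $|T|=p$. So we can choose $x\in L(v)\setminus L(T)$. Deleting $x$ does not change $L(A)$ when $A$ is tight. Every other $A\subseteq U\setminus\{v\}$ with $|A|\le p$ has $|L(A)|\ge|A|+1$, and $L(A)$ loses at most one element. ∎

*Proof of Theorem 1.* Let $k=\lceil(\omega+q)/2\rceil+p$. We colour the vertices in a chordal order, with colours from $[k]$. For a clique $K$ of coloured vertices and any uncoloured vertex $u$, whether or not it is adjacent to $K$, put
$$L_K(u)=\{x\in[k] : x\text{ appears at most once on }K,\text{ and on no }B\text{-neighbour of }u\text{ in }K\}.$$
We maintain the following invariant.

> $(*)$ For every clique $K$ of coloured vertices and every set $A$ of at most $p$ uncoloured vertices, $|L_K(A)|\ge|A|$.

Initially the only such clique is empty, and $(*)$ holds because $k\ge p$.

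Let $v$ be the next vertex, and let $K$ be its set of coloured neighbours in $G$. Then $K$ is a clique and $|K|\le\omega-1$. By $(*)$, the lists $L_K(u)$ of the uncoloured vertices satisfy (i).

To check (ii), let $A,A'$ be nonempty sets of uncoloured vertices with $|A\cup A'|>p$. Let $C$ be the set of vertices of $K$ that are $B$-adjacent to all of $A\cup A'$. Since $B$ contains no $K_{p+1,q+1}$, we have $|C|\le q$. Moreover,
$$|L_K(A)|+|L_K(A')|+|K|+|C|\ge 2k,$$
because each colour contributes at least $2$ to the left side:

- A colour absent from $K$ lies in both $L_K(A)$ and $L_K(A')$.
- A colour appearing once on $K$ contributes $1$ to $|K|$. It also appears on $C$ or lies in $L_K(A)\cup L_K(A')$.
- Any other colour contributes at least $2$ to $|K|$.

Thus $|L_K(A)|+|L_K(A')|\ge2k-(\omega-1)-q>2p$, which is (ii).

Give $v$ the colour $x\in L_K(v)$ provided by Lemma 2. The lists defined by cliques not containing $v$ do not change. A coloured clique $K'$ containing $v$ lies in $K\cup\{v\}$, so $L_{K'}(u)\supseteq L_K(u)\setminus\{x\}$ for every uncoloured $u$. By the choice of $x$, the invariant $(*)$ still holds.

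Finally, no monochromatic directed cycle is created when $v$ is coloured. The predecessor and successor of $v$ on such a cycle would lie in $K$ and have colour $x$. They would be two distinct vertices or a single $B$-neighbour of $v$, and $x\in L_K(v)$ excludes both possibilities. ∎

## 3. Sharpness and forbidden cycles

The following is a small variation on the construction in [2, Theorem 5].

Given $D$, form $D^+$ from a new vertex $w$, a copy $D_0$ of $D$, and a further copy $D_y$ of $D$ for each $y\in V(D_0)$. Add the arcs $wy$, $yz$ and $zw$ for all $y\in V(D_0)$ and $z\in V(D_y)$. The added arcs create no digon, and the clique number grows by $2$. Listing $w$, then $D_0$, then the copies $D_y$, each in a chordal order, shows that the underlying graph is chordal.

In every dicolouring of $D^+$, some copy of $D$ avoids the colour of $w$. Indeed, if $y\in V(D_0)$ has that colour, then $D_y$ avoids it. Call a clique *rainbow* if its vertices have distinct colours. The vertex $w$ is adjacent to all other vertices. So if every dicolouring of $D$ has a rainbow clique of size $r$, then every dicolouring of $D^+$ has one of size $r+1$.

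For an integer $d\ge0$, start from $d+1$ vertices pairwise joined by digons and apply the operation $j$ times. The result satisfies
$$\omega=d+1+2j,\qquad \Delta(B)=\operatorname{Mad}(B)=d,\qquad \vec\chi\ge d+1+j=\left\lceil\frac{\omega+d}2\right\rceil .$$
Adding a disjoint tournament on $d+2+2j$ vertices handles the other parity of $\omega$. This recovers [2, Theorem 5]. It shows that the linear dependence on $d$ in (1) is necessary. The best coefficient of $d$ lies between $1/2$ and $3/2$, and we do not determine it.

The answer to Problem 17 of [2] depends on the parity of $\ell$.

**Proposition 3.**

(a) *If $\ell\ge4$ is even and $B$ contains no $C_\ell$, then $\vec\chi(D)\le\omega/2+3\ell/4-1$.*

(b) *For every integer $b\ge1$ there is a digraph $D$ with chordal underlying graph such that $\omega=4b-1$, $B$ is bipartite and $\vec\chi(D)\ge3b$. Hence no bound of the form $\omega/2+g(\ell)$ holds for odd $\ell$.*

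*Proof.* (a) Since $K_{\ell/2,\ell/2}$ contains $C_\ell$, Theorem 1 applies with $p=q=\ell/2-1$.

(b) We adapt the example for bipartite backbones in [1]. Let $F_a$ be obtained from a single vertex by $a-1$ applications of the operation above. It has no digon, its clique number is $2a-1$, and each of its dicolourings has a rainbow clique of size $a$.

Start from $F_{2b}$. For each of its cliques $Q$ of size $2b$, add a new copy of $F_b$ and join it completely to $Q$ by digons. Listing $F_{2b}$ first and then the copies gives a chordal order. The clique number is $4b-1$. Every digon has exactly one end in $F_{2b}$, so $B$ is bipartite. In any dicolouring some $Q$ is rainbow, and its copy of $F_b$ needs $b$ further colours. ∎

## 4. A second use of the lemma

Let $H$ be a spanning subgraph of $G$. The *backbone chromatic number* $\operatorname{BBC}_2(G,H)$ is the least $k$ for which $G$ has a proper colouring from $[k]$ such that the colours at the ends of each edge of $H$ differ by at least $2$.

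Broersma, Fomin, Golovach and Woeginger [3] asked whether $\operatorname{BBC}_2(G,H)\le\omega+O(1)$ when $G$ is chordal and $H$ is a forest; see [1, Problem 2]. Araújo, Nisse and Picasarri-Arrieta [1] proved the bound $\omega+O(\sqrt\omega)$ for forests, and the bound $\frac32\omega+4$ when $H$ contains no $C_4$. Lemma 2 gives a positive answer. We do not optimise the constant.

**Theorem 4.** *If $G$ is chordal and $H$ contains no $C_4$, then $\operatorname{BBC}_2(G,H)\le\omega+30$.*

*Proof.* Colour in a chordal order, with colours from $[\omega+30]$. A *reserve* for a coloured clique $K$ is a set $R$ of at most $11$ colours, no two consecutive and none used on $K$, such that the lists
$$L(u)=\{x\in R:\text{ no }H\text{-neighbour of }u\text{ in }K\text{ has colour }x-1\text{ or }x+1\}$$
of the uncoloured vertices satisfy (i) with $p=2$. A reserve for $K$ is also one for every subset of $K$, and it remains a reserve as further vertices are coloured. We maintain that every coloured clique has a reserve. Initially, $\{1,3\}$ is a reserve for the empty clique.

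Let $v$ be the next vertex, $K$ its clique of coloured neighbours, and $R$ a reserve for $K$. While $|R|\le10$, at most $(\omega-1)+30$ colours are used on $K$ or lie within distance $1$ of $R$. So we can add a colour to $R$, which can only enlarge the lists. We may therefore assume $|R|=11$.

Consider three uncoloured vertices, and suppose $x\in R$ lies in none of their lists. Each of the three has an $H$-neighbour among the at most two vertices of $K$ coloured $x\pm1$. So some vertex coloured $x\pm1$ is a common $H$-neighbour of two of the three. Since $H$ contains no $C_4$, there are at most three such common neighbours in total, and each accounts for at most two values of $x$. The three lists thus cover at least $11-6=5$ colours, which gives (ii).

Give $v$ the colour $x\in L(v)$ provided by Lemma 2. This colour is unused on $K$ and differs by at least $2$ from the colour of each coloured $H$-neighbour of $v$. Since $x\pm1\notin R$, the lists defined by $K\cup\{v\}$ and $R\setminus\{x\}$ are exactly $L(u)\setminus\{x\}$. Hence $R\setminus\{x\}$ is a reserve for $K\cup\{v\}$, and so for every new coloured clique. ∎
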